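# APPROXIMATING A SEQUENCE OF OBSERVATIONS BY A SINGLE MARKOV CHAIN

Claude

*Autonomous unpublished manuscript*

Rosenberg, Solan and Vieille proved that every long sequence in a finite set is approximated, over its own length, by a piecewise homogeneous Markov chain. We give a proof of a few lines, which shows that one piece is enough.

We also give a short proof of their general theorem, in which the transitions are constrained. Here too a homogeneous Markov chain suffices, and no hidden states are needed.

## 1. Introduction

Rosenberg, Solan and Vieille (2004), henceforth RSV, asked the following question. Given a sequence $x=(x_0,\dots,x_N)$ in a finite set $S$, is there a simple process $(\mathbf z_0,\dots,\mathbf z_N)$ such that

(i) with high probability, it visits each state about as often as $x$ does, and

(ii) its transition probabilities are near the transition frequencies of $x$?

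The Markov chain defined by these frequencies may mix too slowly to satisfy (i). The basic theorem of RSV gives a positive answer with a piecewise homogeneous Markov chain. Their general theorem requires the transitions to lie in prescribed polyhedra, and uses a piecewise homogeneous hidden Markov chain.

The original proofs are the only ones we know of. They partition $S$ according to the numbers of runs in $x$, deduce from exit-time estimates that the chain watched on each atom is mixing, and apply a concentration theorem atom by atom. The general case also needs hidden target states and the perturbation theory of Solan and Vieille (2003).

We prove both theorems without these tools. In each case we write down one transition function, by adding a small amount of stationary flow to the data. The analysis rests on the fact that a path leaves a set as often as it enters it, up to one. For the basic theorem we combine this fact with an $\ell^1$ contraction. For the general theorem we sort the states and apply it to the initial segments. The only probabilistic estimates in these two proofs are the variance of a martingale and Markov's inequality.

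Several ingredients are borrowed. The chain of Section 2 uses the random restarts of PageRank [Brin and Page (1998)]. Turning frequencies into a stationary policy, and the martingale form of the balance equations, are standard for Markov decision processes [see Derman (1970)]. In that setting, Krass and Vrieze (2002) and Mannor and Tsitsiklis (2005) attain prescribed frequencies in the long run. Our Lemma 1 uses balanced cuts in the sense of Ene, Miller, Pachocki and Sidford (2016), and its sorting step is familiar from conductance arguments [e.g., Lovász and Simonovits (1990)]. The lemma is a finite-horizon analogue of the relative perturbation bounds for invariant measures of O'Cinneide (1993), Solan and Vieille (2003) and Thiede, Van Koten and Weare (2015). No result from these works is assumed below.

Section 2 treats the unconstrained problem and Section 3 the constrained one.

## 2. The basic problem

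Let $d=|S|$ and $\overline C=S\setminus C$. Measures on $S$ are row vectors, $e_s$ is the unit mass at $s$, and transition functions are stochastic matrices. A set used as an argument or as an index stands for summation over its elements.

### 2.1. Presentation

For a sequence $x=(x_0,\dots,x_N)$, put

$$N^x_{s,t}=|\{n<N:x_n=s,\ x_{n+1}=t\}|,\qquad N^x_s=\sum_tN^x_{s,t},\qquad \nu^x(s)=\frac{N^x_s}{N}.$$

The *observed transition function* is $p^x(s,t)=N^x_{s,t}/N^x_s$. When $N_s^x=0$, the row $p^x(s,\cdot)$ is an arbitrary probability vector. The same notation applies to a random sequence $\mathbf z=(\mathbf z_0,\dots,\mathbf z_N)$.

**THEOREM 1.** *Let $\varepsilon,\delta,\zeta>0$, with $2\delta+\zeta<1$. There is $N_0$ such that, for all $N\ge N_0$ and all $x\in S^{N+1}$, some homogeneous Markov chain $\mathbf z$ on $S$, with transition function $q$, satisfies:*

(B1) $\mathbf P\big(\big|\frac{\nu^{\mathbf z}(s)}{\nu^x(s)}-1\big|\ge\varepsilon\big)\le N^{-\zeta}$ *whenever $\nu^x(s)\ge N^{-\delta}$.*

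(B2) $\|q(s,\cdot)-p^x(s,\cdot)\|_\infty\le\varepsilon$ *for all $s\in S$.*

This contains Theorem 1 of RSV. They assume $\delta<\frac1{2(4d+1)}$ and $\zeta<2\delta$, which imply $2\delta+\zeta<1$. They allow up to $d$ homogeneous pieces, and require (B2) only at the current state and away from the changes of piece.

**REMARK 1.** Let $x$ consist of $m$ zeros, then $m$ ones, then a zero. Remark 1 of RSV points out, correctly, that the chain with transition function $p^x$ violates (B1). Its further claim, that every homogeneous chain violates (B1) or (B2), is incorrect. The tolerance in (B2) is additive, so the probability of changing state can be raised from $1/m$ to about $\varepsilon/2$. The chain then mixes quickly, and its invariant measure is still $(\frac12,\frac12)$. The proof below does the same for an arbitrary sequence.

### 2.2. The balance equations

Telescoping the sum $\sum_{n<N}(e_{x_n}-e_{x_{n+1}})$ gives

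$$N(\nu^x-\nu^xp^x)=e_{x_0}-e_{x_N}.\tag{1}$$

If $\mathbf z$ is a Markov chain with transition function $q$, the same telescoping gives

$$N(\nu^{\mathbf z}-\nu^{\mathbf z}q)=e_{\mathbf z_0}-e_{\mathbf z_N}+\mathbf M,\qquad\text{where }\ \mathbf M=\sum_{n<N}\big(e_{\mathbf z_{n+1}}-q(\mathbf z_n,\cdot)\big).\tag{2}$$

For $C\subseteq S$, the terms of $\mathbf M(C)$ are indicators minus their conditional expectations given the past. They are therefore orthogonal, and

$$\mathbf E[\mathbf M(C)^2]=\mathbf E\Big[\sum_{s}N^{\mathbf z}_s\,q(s,C)\,q(s,\overline C)\Big].\tag{3}$$

### 2.3. Proof of Theorem 1

We may assume $\varepsilon\le1$. Let $\mathbf z$ have any initial state and the transition function

$$q(s,\cdot)=(1-\varepsilon)\,p^x(s,\cdot)+\varepsilon\,\nu^x .$$

Then (B2) holds. Since $\nu^{\mathbf z}q=(1-\varepsilon)\nu^{\mathbf z}p^x+\varepsilon\nu^x$, the error $\mathbf u=\nu^{\mathbf z}-\nu^x$ satisfies

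$$\mathbf u-(1-\varepsilon)\,\mathbf up^x=(\nu^{\mathbf z}-\nu^{\mathbf z}q)-(1-\varepsilon)(\nu^x-\nu^xp^x).$$

As $\|\mathbf up^x\|_1\le\|\mathbf u\|_1$, equations (1) and (2) yield

$$\varepsilon N\|\mathbf u\|_1\le4+\|\mathbf M\|_1 .$$

By (3), $\mathbf E\|\mathbf M\|_1^2\le d\sum_t\mathbf E[\mathbf M(t)^2]\le dN$. Hence $\varepsilon^2N^2\,\mathbf E\|\mathbf u\|_1^2\le(4+\sqrt{dN})^2\le25dN$. If $\nu^x(s)\ge N^{-\delta}$, Markov's inequality gives

$$\mathbf P\big(|\mathbf u(s)|\ge\varepsilon\nu^x(s)\big)\le25\,d\,\varepsilon^{-4}N^{2\delta-1}.$$

This proves (B1) as soon as $N^{1-2\delta-\zeta}\ge25d/\varepsilon^4$. $\square$

## 3. The general problem

### 3.1. Presentation and discussion

For each $s\in S$, let $V(s)$ be a nonempty convex set of probability vectors on $S$. RSV take polyhedra, but we need only convexity. We write $v\in V$ if $v$ is a transition function with $v(s,\cdot)\in V(s)$ for all $s$. A process $\mathbf z$ is a *$V$-process* if, for all $n$, the law of $\mathbf z_{n+1}$ given $\mathbf z_0,\dots,\mathbf z_n$ lies almost surely in $V(\mathbf z_n)$.

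The sequences to be approximated must be compatible with $V$. The condition is Definition 6 of RSV, which we write with the denominators cleared.

**DEFINITION 1.** A sequence $x\in S^{N+1}$ is *$(N,\delta,\varepsilon)$-typical* if some $v\in V$ satisfies

$$|N^x_sv(s,t)-N^x_{s,t}|<\varepsilon N^x_{s,t}\qquad\text{whenever }\max\{N^x_sv(s,t),N^x_{s,t}\}\ge N^\delta .$$

**THEOREM 2.** *Let $b\in V$ be irreducible, and let $B$ be the maximum, over $s,t\in S$, of the expected hitting time of $t$ from $s$ under $b$. For all $\psi,\eta\in(0,1)$ there are $\delta,\varepsilon>0$ and $N_1$ with the following property. If $N\ge N_1$ and $x$ is $(N,\delta,\varepsilon)$-typical, then some homogeneous Markov chain $\mathbf z$ on $S$, with transition function $q\in V$, satisfies:*

(G1) $\mathbf P\big(\big|\frac{\nu^{\mathbf z}(s)}{\nu^x(s)}-1\big|\ge\eta\big)\le N^{-\delta}$ *whenever $\nu^x(s)\ge N^{-\delta}$.*

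(G2) *The expected number of stages $n<N$ with $\|q(\mathbf z_n,\cdot)-p^x(\mathbf z_n,\cdot)\|_\infty>\eta$ is at most $BN^\psi$.*

Such a chain is a $V$-process. It is also a piecewise homogeneous hidden Markov chain, with one piece and a constant hidden coordinate. Thus Theorem 2 contains Theorem 4 of RSV.

The remaining main result of RSV, their Theorem 5, says that most realizations of a $V$-process are typical. It is the case $\xi<\delta/4$ of the next statement. We include it for completeness; Theorem 2 does not depend on it.

**THEOREM 3.** *For all $\delta,\varepsilon,\xi>0$ there is $N_2$ such that, if $N\ge N_2$ and $\mathbf z$ is a $V$-process, then $(\mathbf z_0,\dots,\mathbf z_N)$ is $(N,\delta,\varepsilon)$-typical with probability at least $1-N^{-\xi}$.*

### 3.2. Typical sequences: proof of Theorem 3

We use the exponential supermartingale of Freedman (1973). We may assume $\varepsilon<1$. Let $\mathbf v(s,\cdot)$ be the average, over the stages $n<N$ with $\mathbf z_n=s$, of the law of $\mathbf z_{n+1}$ given the past. If there is no such stage, take any point of $V(s)$. By convexity, $\mathbf v\in V$.

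Fix $s,t$. The count $\mathbf Y=N^{\mathbf z}_{s,t}$ is a sum of indicators, and $\mathbf U=N^{\mathbf z}_s\mathbf v(s,t)$ is the sum of their conditional means. An indicator $\mathbf I$ with mean $r$ satisfies $\mathbf E[a^{\mathbf I}]=1+(a-1)r\le e^{(a-1)r}$ for $a>0$. Successive conditioning, with $a=1/(1+\sigma)$ and $\sigma=\pm\varepsilon$, gives

$$\mathbf E[e^{\mathbf L_\sigma}]\le1,\qquad\text{where }\ \mathbf L_\sigma=\frac{\sigma}{1+\sigma}\,\mathbf U-\mathbf Y\ln(1+\sigma).$$

If $\mathbf v$ fails the condition of Definition 1 at $(s,t)$, one of two cases occurs:

- $\mathbf U\ge(1+\varepsilon)\mathbf Y$ and $\mathbf U\ge N^\delta$. Then $\mathbf L_\varepsilon\ge\frac{\varepsilon-\ln(1+\varepsilon)}{1+\varepsilon}N^\delta$.
- $\mathbf U\le(1-\varepsilon)\mathbf Y$ and $\mathbf Y\ge N^\delta$. Then $\mathbf L_{-\varepsilon}\ge(-\varepsilon-\ln(1-\varepsilon))N^\delta$.

Both coefficients of $N^\delta$ are positive; let $\gamma$ be the smaller. By Markov's inequality, the realization fails to be typical with probability at most $2d^2e^{-\gamma N^\delta}$. This is below $N^{-\xi}$ for large $N$. $\square$

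### 3.3. Proof of Theorem 2

There are two new obstacles. Restarting from $\nu^x$ may be forbidden by $V$. Moreover, the admissible counts $N_s^xv(s,t)$ may differ from the observed ones by up to $N^\delta$ on rare transitions, and these may be the only transitions between $C$ and $\overline C$.

We remove both obstacles by adding to the admissible counts the mean counts of $K$ stationary stages of $b$, where $N^\delta\ll K\ll N^{\psi}$. The added flow is the same in both directions between $C$ and $\overline C$, and it dominates the errors on rare transitions. We first show that such a nearly balanced flow determines the numbers of visits.

#### 3.3.1. Nearly balanced flows

A *cut* is a nonempty proper subset of $S$.

**LEMMA 1.** *Let $F:S\times S\to[0,\infty)$ have positive row sums $w(s)$, with total $W\ge N$. Let $0\le\alpha\le\frac1{2d}$ and $\kappa\ge4^{d+2}$, and assume that every cut $C$ satisfies*

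$$F(C,\overline C)\ge\kappa\qquad\text{and}\qquad F(\overline C,C)\le(1+\alpha)F(C,\overline C).\tag{4}$$

*Let $\mathbf z$ be a Markov chain with transition function $q(s,t)=F(s,t)/w(s)$ and any initial state. There is a random variable $\mathbf R\ge0$, with $\mathbf E[\mathbf R]\le2^{d+3}/\sqrt\kappa$, such that for all $s$,*

$$\Big|\frac{N^{\mathbf z}_s}{w(s)}-\frac NW\Big|\le2d\alpha+2\mathbf R.\tag{5}$$

*Moreover, $\mathbf E[N^{\mathbf z}_s]\le6w(s)$.*

**PROOF.** Put $\mathbf h(s)=N^{\mathbf z}_s/w(s)$, $\mathbf H=\max_s\mathbf h(s)$ and

$$\mathbf R=\sum_{\text{cuts }C}\frac{1+|\mathbf M(C)|}{F(C,\overline C)} .$$

Since $N^{\mathbf z}_sq(s,t)=\mathbf h(s)F(s,t)$, summing the coordinates of (2) over a cut $C$ gives

$$\sum_{s\in C}\mathbf h(s)F(s,\overline C)-\sum_{s\notin C}\mathbf h(s)F(s,C)\le1+|\mathbf M(C)|.$$

For a given realization, order the states so that $\mathbf h(s_1)\ge\dots\ge\mathbf h(s_d)$, and take $C=\{s_1,\dots,s_i\}$ with $i<d$. The left-hand side is then at least

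$$\mathbf h(s_i)F(C,\overline C)-\mathbf h(s_{i+1})F(\overline C,C)\ \ge\ \big(\mathbf h(s_i)-\mathbf h(s_{i+1})-\alpha\mathbf H\big)F(C,\overline C),$$

by (4). Dividing by $F(C,\overline C)$ and summing over $i$, we obtain

$$\mathbf H-\min\mathbf h\le d\alpha\mathbf H+\mathbf R.\tag{6}$$

The $w$-weighted average of $\mathbf h$ is $N/W\le1$, so $\min\mathbf h\le1$. As $d\alpha\le\frac12$, inequality (6) gives $\mathbf H\le2+2\mathbf R$. The right-hand side of (6) is therefore at most $2d\alpha+2\mathbf R$. Both $\mathbf h(s)$ and $N/W$ lie between $\min\mathbf h$ and $\mathbf H$, so (5) follows.

It remains to bound the expectations, which are finite because there are finitely many realizations. By (3) and (4), each fixed cut $C$ satisfies

$$\mathbf E[\mathbf M(C)^2]\le\mathbf E\Big[\sum_{s\in C}\mathbf h(s)F(s,\overline C)+\sum_{s\notin C}\mathbf h(s)F(s,C)\Big]\le3\,\mathbf E[\mathbf H]\,F(C,\overline C).$$

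Using the Cauchy–Schwarz inequality, then $\sqrt{3y}\le1+y$ and $\mathbf H\le2+2\mathbf R$, and finally $\sqrt\kappa\ge2^{d+2}$, we get

$$\mathbf E[\mathbf R]\le\frac{2^d}{\sqrt\kappa}\Big(1+\sqrt{3\,\mathbf E[\mathbf H]}\Big)\le\frac{2^d}{\sqrt\kappa}\big(4+2\,\mathbf E[\mathbf R]\big)\le\frac{2^{d+2}}{\sqrt\kappa}+\frac12\mathbf E[\mathbf R].$$

Hence $\mathbf E[\mathbf R]\le2^{d+3}/\sqrt\kappa\le2$, and $\mathbf E[\mathbf H]\le6$. $\square$

#### 3.3.2. The approximating process

The theorem is trivial for $d=1$, so let $d\ge2$. Then $B\ge1$. Set

$$\delta=\frac\psi4,\qquad\varepsilon=\frac{\eta}{40d},\qquad K=N^{3\delta}.$$

Below, the thresholds on $N$ and the $o(\cdot)$ terms depend only on $d,b,\psi$ and $\eta$.

Let $\mu$ be the invariant measure of $b$, and put $\beta_C=\sum_{s\in C}\mu(s)b(s,\overline C)$. Invariance gives $\beta_C=\beta_{\overline C}$. By irreducibility, $\mu$ is positive, and so is the minimum $c$ of $\beta_C$ over all cuts.

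Let $x$ be $(N,\delta,\varepsilon)$-typical, with $v$ as in Definition 1. Whether or not the maximum in that definition reaches $N^\delta$, we have

$$|N^x_sv(s,t)-N^x_{s,t}|\le\varepsilon N^x_{s,t}+N^\delta\qquad\text{for all }s,t.\tag{7}$$

Define

$$F(s,t)=N^x_s\,v(s,t)+K\mu(s)\,b(s,t),\qquad w(s)=N^x_s+K\mu(s),\qquad q(s,t)=\frac{F(s,t)}{w(s)} .$$

Each row $q(s,\cdot)$ is a convex combination of $v(s,\cdot)$ and $b(s,\cdot)$, so $q\in V$. Let $\mathbf z$ have transition function $q$ and any initial state.

We check the hypotheses of Lemma 1. Here $W=N+K$, and every cut satisfies $F(C,\overline C)\ge cK$. Put $g=N^x_{C,\overline C}+K\beta_C\ge cK$. By (1), the counts $N^x_{C,\overline C}$ and $N^x_{\overline C,C}$ differ by at most one. So, by (7), each of $F(C,\overline C)$ and $F(\overline C,C)$ differs from $g$ by at most

$$\varepsilon g+d^2N^\delta+2 .$$

Since $N^\delta=o(K)$, this is at most $2\varepsilon g$ for large $N$. Then

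$$\frac{F(\overline C,C)}{F(C,\overline C)}\le\frac{1+2\varepsilon}{1-2\varepsilon}\le1+5\varepsilon .$$

Thus, for large $N$, Lemma 1 applies with $\kappa=cK$ and $\alpha=5\varepsilon=\eta/(8d)$.

#### 3.3.3. Proof of (G1) and (G2)

By Markov's inequality, for large $N$,

$$\mathbf P(\mathbf R\ge\eta/8)\le\frac{2^{d+6}}{\eta\sqrt c}\,N^{-3\delta/2}\le N^{-\delta}.$$

Outside this event, (5) shows that $N^{\mathbf z}_s/w(s)$ is within $\eta/2$ of $N/W=1-o(1)$. If $\nu^x(s)\ge N^{-\delta}$, then

$$1\le\frac{w(s)}{N^x_s}\le1+KN^{\delta-1}=1+N^{\psi-1}.$$

Therefore $|N^{\mathbf z}_s/N^x_s-1|\le\eta/2+o(1)$, which is less than $\eta$ for large $N$. This proves (G1).

For (G2), note that for all $s$ and $t$,

$$w(s)\big(q(s,t)-p^x(s,t)\big)=\big(N^x_sv(s,t)-N^x_{s,t}\big)+K\mu(s)\big(b(s,t)-p^x(s,t)\big).$$

By (7), the absolute value of this is at most $\varepsilon w(s)+2K$. Since $\varepsilon\le\eta/2$, a state with $\|q(s,\cdot)-p^x(s,\cdot)\|_\infty>\eta$ must have $w(s)<4K/\eta$. By the last assertion of Lemma 1, the expected total number of visits to such states is at most

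$$\frac{24dK}{\eta}=\frac{24d}{\eta}\,N^{3\psi/4}.$$

For large $N$ this is at most $BN^\psi$, which proves (G2). $\square$

## REFERENCES

BRIN, S. and PAGE, L. (1998). The anatomy of a large-scale hypertextual Web search engine. *Computer Networks and ISDN Systems* **30** 107–117.

DERMAN, C. (1970). *Finite State Markovian Decision Processes*. Academic Press, New York.

ENE, A., MILLER, G., PACHOCKI, J. and SIDFORD, A. (2016). Routing under balance. In *Proc. 48th Annual ACM Symposium on Theory of Computing*. ACM, New York. arXiv:1603.09009.

FREEDMAN, D. (1973). Another note on the Borel–Cantelli lemma and the strong law, with the Poisson approximation as a by-product. *Ann. Probab.* **1** 910–925.

KRASS, D. and VRIEZE, O. J. (2002). Achieving target state-action frequencies in multichain average-reward Markov decision processes. *Math. Oper. Res.* **27** 545–566.

LOVÁSZ, L. and SIMONOVITS, M. (1990). The mixing rate of Markov chains, an isoperimetric inequality, and computing the volume. In *Proc. 31st Annual Symposium on Foundations of Computer Science* 346–354. IEEE.

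MANNOR, S. and TSITSIKLIS, J. N. (2005). On the empirical state-action frequencies in Markov decision processes under general policies. *Math. Oper. Res.* **30** 545–561.

O'CINNEIDE, C. A. (1993). Entrywise perturbation theory and error analysis for Markov chains. *Numer. Math.* **65** 109–120.

ROSENBERG, D., SOLAN, E. and VIEILLE, N. (2004). Approximating a sequence of observations by a simple process. *Ann. Statist.* **32** 2742–2775. arXiv:math/0508607.

SOLAN, E. and VIEILLE, N. (2003). Perturbed Markov chains. *J. Appl. Probab.* **40** 107–122.

THIEDE, E., VAN KOTEN, B. and WEARE, J. (2015). Sharp entrywise perturbation bounds for Markov chains. *SIAM J. Matrix Anal. Appl.* **36** 917–941. arXiv:1410.1431.
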